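\documentclass[12pt]{iopart}
\eqnobysec
\usepackage{iopams}

\def\eps{\varepsilon}
\def\X{{\bf X}}
\def\Y{{\bf Y}}
\def\w{{\bf w}}
\def\h{{\bf h}}
\def\x{{\bf x}}
\def\Ex{{\sf E}}

\begin{document}

\title[Infinite-dimensional turbulence beyond the leading order]
{Infinite-dimensional turbulence beyond the leading order:
Anomalous exponents to all orders in $\eps$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stochastic Navier--Stokes equation with the force spectrum
$k^{4-d-2\eps}$ is considered at large space dimension $d$. Multiloop
calculations for this model have reached order $\eps^{5}$, but only at
$d=\infty$, where they carry no information on intermittency. It is shown
that the leading large-$d$ diagrams for all the cumulants of the unaveraged
Green function, and of the gradient of an advected scalar, are summed by one
linear random-matrix equation. The anomalous exponents $\Delta_n$ of the
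$n$-th moments of these two fields are found in order $1/d$ as a rational
function of $\eps$, exact for $0<\eps<3/2$. In every higher order of the
$1/d$ expansion the leading power of $n$ is also found exactly in $\eps$;
these terms are summed by an algebraic function of $n/d$. The moments of the
energy dissipation rate are shown to have no intermittency correction of
order $1/d$. The same equation gives the correction exponent $\omega$ at
$d=\infty$, in agreement with the five known terms of its $\eps$ expansion.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:Intro}

A microscopic theory of developed turbulence needs a small parameter. The
renormalization group (RG) supplies one when the Navier--Stokes (NS)
equation is driven by a random force with the spectrum $k^{4-d-2\eps}$
\cite{DeDom,turbo}: universal quantities are then power series in $\eps$.
Pumping by the largest eddies corresponds to $\eps=2$, and a few terms of a
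series cannot tell what happens on the way to that value. It is therefore
desirable to have a second expansion, whose coefficients are known as
functions of $\eps$. The inverse space dimension $1/d$ has long been regarded
as the natural candidate \cite{FFR}.

Adzhemyan, Antonov, Gol'din, Kim and Kompaniets \cite{Three} found that most
diagrams for the averaged Green function vanish at $d=\infty$, and obtained
the RG functions and the correction exponent $\omega$ in three loops. The
calculation was later extended to four \cite{Four} and five \cite{Five}
loops, and closed expressions for $\omega$ were guessed from the known
coefficients \cite{Three,Five}.

All these results belong to the order $d^{0}$, whereas the main reason for
studying large $d$ is anomalous scaling, expected in the order $1/d$. For a
scalar advected by Kraichnan's white-in-time Gaussian velocity, the $O(1/d)$
exponents are known for any roughness of the flow \cite{CFKL}, and so are the
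exponents of order $n\sim d$ \cite{BL}. For a scalar advected by the NS
velocity the exponents were calculated to order $\eps^{2}$ \cite{AAHK}. For
the NS field itself, Runov \cite{Runov} showed in one loop that the $n$-th
power of the dissipation rate has the dimension $n(4-2\eps)$ at $d=\infty$,
and it was suggested in \cite{Three} that the $O(1/d)$ correction might make
it anomalous. To our knowledge, no anomalous exponent of the NS model, or of
a field advected by it, has been found in order $1/d$ beyond the first terms
in $\eps$.

The idea of the present paper is to apply the large-$d$ selection of diagrams
to all the cumulants of the Green function, and not only to its average. The
$k$-th cumulant is of order $d^{1-k}$. Its leading term thus contains
information on the higher orders in $1/d$, and yet it is given by diagrams
simple enough to be summed completely.

Several ingredients are borrowed. The expansion in scalar products of
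independent momenta is that of \cite{Three}. Noisy Lagrangian trajectories
are used as in \cite{CI,DE}. Large-$d$ saddle points were applied to the
Burgers equation in \cite{BMP}, and a Burgers-like behaviour of the NS
equation at large $d$ was suggested in \cite{FFO}. Moments of order
$n\sim d$ of random matrices are studied in \cite{MP}.

In section~\ref{sec:Model} we define the model and the exponents. In
section~\ref{sec:Diag} the leading diagrams are selected and summed. The one
unknown function that remains is determined in section~\ref{sec:Pair}; the
exponent $\omega$ comes out there as a by-product and provides a five-loop
test of the method. The main results are the $O(1/d)$ exponents
(\ref{Dnl}), (\ref{Dn}), derived in section~\ref{sec:First}, and their
extension (\ref{curve})--(\ref{Dall}) to all orders in $1/d$, derived in
section~\ref{sec:All}. What remains open is listed in the Conclusion.

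\section{Stochastic Navier--Stokes equation, the Green function and the
anomalous exponents} \label{sec:Model}

We consider the steady state of the equation
\begin{equation}
\nabla_t v_i=\nu_0\partial^{2}v_i-\partial_i{\cal P}+f_i, \qquad
\nabla_t=\partial_t+v_j\partial_j, \qquad \partial_i v_i=0 .
\label{NS}
\end{equation}
The force is the transverse part of a Gaussian field ${\bf f}^{0}$ with
\begin{eqnarray}
\langle f^{0}_i(t,\x) f^{0}_j(t',\x')\rangle = \delta_{ij}\,\delta(t-t')
\int d\mu(k)\,\big\langle {\rm e}^{{\rm i}{\bf k}(\x-\x')}\big\rangle_{S},
\nonumber \\
d\mu(k)=D_0\bar S_d\,k^{3-2\eps}dk, \qquad m<k<\Lambda .
\label{force}
\end{eqnarray}
Here $\langle\dots\rangle_S$ is the average over the directions of ${\bf k}$,
and $\bar S_d$ is the area of the unit sphere divided by $(2\pi)^{d}$. As in
\cite{Three}, $\nu_0$ and $D_0\bar S_d$ are fixed when $d\to\infty$. The
cutoffs $m$ and $\Lambda$ are kept in the diagrams and removed after the
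summation. Times will be measured in units of the viscous time. The critical
dimension of frequency is exactly $z=2-2\eps/3$ \cite{turbo}.

Let the fluid receive a uniform kick $\delta{\bf f}=\h\,\delta(t+T)$, with
$|\h|=1$, and let $\delta{\bf v}$ be the linear response at $t=0$ in a given
realization of the force. This is the unaveraged Green function. Its mean
equals $\h$ by Galilean invariance. Its higher moments are nonlinear Green
functions of the type studied in \cite{LP}.

Along with it we consider a passive scalar,
\begin{equation}
\nabla_t\theta=\nu_0\partial^{2}\theta, \qquad \theta(-T,\x)=\h\cdot\x ,
\label{scalar}
\end{equation}
and the composite operators
\[ F_{nl}=({\bf e}\cdot\partial\theta)^{l}
(\partial\theta\cdot\partial\theta)^{p}, \qquad n=l+2p, \]
where a complex vector with ${\bf e}^{2}=0$ selects the irreducible tensor of
rank $l$. The following facts are established in \cite{AAHK}. The operators
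$F_{nl}$ are renormalized multiplicatively. Their critical dimensions
$\Delta_{nl}$ do not depend on the Prandtl number, which we have set to unity.
The values $\Delta_{11}=\eps/3$ and $\Delta_{20}=0$ are exact. The even
structure functions of a scalar pumped at a scale $L$ behave as
$r^{n(1-\eps/3)}(r/L)^{\Delta_n}$ with $\Delta_n\equiv\Delta_{n0}$, and the
$\Delta_{nl}$ with $l>0$ govern the anisotropic contributions.

For $m=0$ the only infrared (IR) scale in the problem (\ref{scalar}) is $T$.
The RG equation then gives, at $t=0$ and for $T\gg1$,
\begin{equation}
\frac{\langle F_{nl}\rangle}{\langle F_{11}\rangle^{l}
\langle F_{20}\rangle^{p}}\propto T^{-(\Delta_{nl}-l\eps/3)/z}.
\label{ratio}
\end{equation}
The anomalous exponents of the Green function are defined in the same way:
\begin{equation}
\langle|\delta{\bf v}|^{n}\rangle\big/
\langle|\delta{\bf v}|^{2}\rangle^{n/2}\propto T^{-\Delta^{G}_n/z}.
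\label{ratioG}
\end{equation}

Let us introduce the backward paths
\begin{equation}
d\X=-{\bf v}(-\tau,\X)\,d\tau+\sqrt{2\nu_0}\,d{\bf W}, \qquad \X(0)=\x,
\label{path}
\end{equation}
where ${\bf W}$ is a Brownian motion. The symbol $\Ex$ denotes the average
over ${\bf W}$ at fixed force. We write
\[ \bar\X(\tau)=\Ex\X(\tau), \qquad
M_{ij}(\tau)=\partial\bar X_i(\tau)/\partial x_j . \]
Then $\theta(0,\x)=\h\cdot\bar\X(T)$ and $\partial\theta=M^{\top}(T)\h$.

By isotropy, the moments of $|M^{\top}\h|$ depend only on the singular values
of $M$, so they coincide with those of $|M\h|$. We may also replace $\h$ by a
Gaussian vector $\w$ with independent components of unit variance; this
multiplies the moments by factors independent of $T$. We put
$\Y(\tau)=M(\tau)\w$, and use $\w$ in the kick as well.

Two averages will be needed:
\begin{equation}
R(\tau)=\frac1d\,\big\langle\Ex|\X_1(\tau)-\X_2(\tau)|^{2}\big\rangle,
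\qquad J(\tau)=\frac1d\,\big\langle{\rm tr}\,M(\tau)M^{\top}(\tau)\big\rangle ,
\label{RJ}
\end{equation}
where $\X_{1,2}$ start from the same point with independent noises. For any
$d$ they are related by
\begin{equation}
R'(\tau)=4\nu_0J(\tau), \qquad R(0)=0,
\label{FDR}
\end{equation}
a form of the Lagrangian fluctuation--dissipation relation \cite{DE}. Indeed,
the average of $\X(\tau)$ conditioned on the path up to the time $s$ is a
martingale in $s$. Its increment is $\sqrt{2\nu_0}\,M\,d{\bf W}$, where $M$
refers to the starting point $\X(s)$ and the remaining time $\tau-s$. The flow
preserves volume and is homogeneous and stationary, so that the mean square of
this increment is $2\nu_0 d\,J(\tau-s)\,ds$. Integration over $s$ gives the
variance of $\X(\tau)$, which is $Rd/2$.

\section{Selection of the diagrams and their summation at large $d$}
\label{sec:Diag}

Iteration of (\ref{NS}) and (\ref{path}) represents each of the vectors
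$\Y$, $\delta{\bf v}$, $(\w\partial){\bf v}$ and $\X_1-\X_2$ as a sum of
trees. The ends of a tree, or \emph{leaves}, are of two kinds. Some are
Fourier modes of ${\bf f}^{0}$. The others are Gaussian vectors without
momentum: $\w$ and the increments of ${\bf W}$. The viscous factors of the
propagators are included in the second kind by the identity
${\rm e}^{-\nu_0k^{2}t}=\Ex\exp[{\rm i}\sqrt{2\nu_0}\,{\bf kW}(t)]$.

Let us first retain only the $\delta$ symbols in the transverse projectors.
Then one leaf, the \emph{root leaf}, carries the free index of the tree. The
index of any other leaf is contracted with a derivative. By the Leibniz rule
this derivative falls on some force leaf, which we call the \emph{parent}.
Passing from a leaf to its parent repeatedly, one arrives at the root leaf.

Consider the joint cumulant of $k$ \emph{observables}, each of the form
${\bf U}\cdot{\bf V}/d$ with ${\bf U}$, ${\bf V}$ from the above list or equal
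to $\w$. The force and $\w$ are common to them, while the Brownian motions are
averaged within each observable. The cumulant is the sum of the connected
diagrams obtained by Wick pairing of the leaves. Every pair of force leaves
has its own integration momentum. As in \cite{Three}, the integrands are
expanded in the scalar products of different momenta, while the squares of the
momenta are kept in the exponentials. The integrals over times and moduli
then converge and do not depend on $d$.

If a pair of force leaves with the momenta $\pm k{\bf n}$ has $2j$ children in
total, the angular average
\[ \langle n_{i_1}\dots n_{i_{2j}}\rangle_S=
\frac{\delta_{i_1i_2}\dots\delta_{i_{2j-1}i_{2j}}+\mbox{other pairings}}
{d(d+2)\dots(d+2j-2)} \]
joins these children in pairs. We call each such joining a \emph{link}. The
two root leaves of an observable are also regarded as linked. Thus every link
brings a factor of order $1/d$. Every leaf belongs to one Wick pair and to one
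link, so the pairs and links form closed alternating \emph{cycles}, each of
which brings a factor $d$. The length of a cycle is the number of its links.

To each such term we assign a directed graph $\Gamma$. Its vertices are the
cycles and the $k$ observables. Every link gives an edge. The edge starts at
the cycle containing the link and ends at the cycle containing the parents of
its two leaves, or, for a root link, at the observable. For a connected
diagram $\Gamma$ is connected. With $N$ links and $N_c$ cycles it has
$N_l=N-N_c-k+1\ge0$ independent loops, and the order of the term is
\begin{equation}
d^{\,N_c-N}=d^{\,1-k-N_l}.
\label{count}
\end{equation}
For later use we note that in traces without transposition, such as
$\partial_iv_j\partial_jv_i$ or ${\rm tr}\,(M-1)^{j}$, every leaf has a parent.
Since always $N_c\le N$, all their moments are $O(1)$.

Let us now restore a longitudinal term $-Q_iQ_j/Q^{2}$ in some line, where
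${\bf Q}$ is the total momentum of the subtree attached to it. The subtree may
be a single force leaf; a line with ${\bf Q}\equiv0$ has no projector. One
factor ${\bf Q}$ is contracted with the leaf that carried the index of the
line, so this leaf acquires a parent inside its own subtree. The other factor
can be represented by a new Wick pair without momentum: one of its leaves takes
over the index of the line, and the other has a parent in the subtree. The
expansion of $1/Q^{2}$ only adds further pairs without momentum. Hence
(\ref{count}) still holds. However, a sequence of parents that begins in the
subtree can no longer leave it, and must therefore close. Thus $\Gamma$
contains a closed directed path, and $N_l\ge1$.

We conclude that the $k$-th cumulant is $O(d^{1-k})$. In this order all the
projectors, and with them the pressure, can be dropped, and $\Gamma$ must be a
tree.

The last condition has the following consequence, which we call (A):
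\emph{a Wick pair whose leaves belong to the same observable forms a cycle of
length one}. Otherwise its leaves would lie on different links of one cycle,
and their sequences of parents would give two different paths from that cycle
to the same observable.

Without the projectors the velocity is the force accumulated along the paths
(\ref{path}), so that
\begin{eqnarray}
{\bf v}(0,\x)=\int_0^\infty\!ds\,\bphi(s), \qquad
\bar\X(\tau)=\x-\int_0^\infty\!ds\,G(\tau,s)\,\bphi(s), \nonumber \\
\bphi(s)=\Ex\,{\bf f}^{0}(-s,\X(s)), \qquad G(\tau,s)=\min(\tau,s).
\label{Lagr}
\end{eqnarray}
Each velocity that enters $\X$ is represented in the same way, with a new
independent continuation of the path. Expanding the plane waves
$\exp({\rm i}{\bf k}\X)$ reproduces the trees described above. A Wick pair of
force leaves situated on the paths $\X$ and $\X'$ gives, together with all its
children, the factor $\delta_{ij}\delta(s-s')\,C(\rho)$, where
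\begin{equation}
C(\rho)=\int d\mu(k)\,{\rm e}^{-k^{2}\rho/2}, \qquad
\rho=|\X(s)-\X'(s)|^{2}/d .
\label{C}
\end{equation}
Each power of $\rho$ is one link. In a tree $\Gamma$, the edges that enter a
vertex come from disjoint branches, so no Wick pair joins two different factors
$\rho$. In particular, the Brownian average is taken in each of them
separately. For the paths of two factors $\bphi$, $\bphi'$ it equals
\begin{equation}
\Ex\rho=\frac1d\,\Big\{{\rm Var}\,\X+{\rm Var}\,\X'
+|\bar\X-\bar\X'|^{2}\Big\},
\label{split}
\end{equation}
where ${\rm Var}\,\X=\Ex|\X_1-\X_2|^{2}/2$.

The next step is to show that the variances in (\ref{split}) do not fluctuate
in our approximation. Consider a factor $|\X_1-\X_2|^{2}$ for two paths with a
common beginning and independent continuations. There are two cases.

(i) Its link lies on a cycle of length greater than one. By (A), the top leaf
of the vector $\X_1-\X_2$ is paired with a leaf of another observable. Then no
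leaf of this vector is paired with a leaf outside it in the same observable:
by (A) the same would hold for its parent, and finally for the top leaf. The
Brownian average of the vector can therefore be taken separately, and
$\Ex(\X_1-\X_2)=0$.

(ii) Its link is a cycle of length one. The terms consisting of $\w$ alone
cancel in $\X_1-\X_2$. The cycle is thus either a Brownian pair, which has no
children, or a force pair. In the latter case the two force leaves again lie on
paths with a common beginning and independent continuations, and the argument
is repeated in a lower order of perturbation theory.

By induction, the branch of $\Gamma$ behind a variance consists of cycles of
length one and is not connected with any other observable. Each variance can
be replaced by its mean $R(s)d/2$. By homogeneity and Galilean invariance, this
mean is not changed by a shift of the starting point or by a uniform kick. The
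rule for the pairing of $\bphi$ and $\bphi'$, which may refer to different
starting points or kicks, is therefore
\begin{equation}
\phi_i(s)\,\phi'_j(s')\ \to\ \delta_{ij}\,\delta(s-s')\,
C\Big(R(s)+|\bar\X(s)-\bar\X'(s)|^{2}/d\Big).
\label{rule}
\end{equation}

The vectors $\Y$, $(\w\partial){\bf v}$ and $\delta{\bf v}$ involve only the
first variations of $\bphi$. Varying each side of the pair in (\ref{rule})
once, we obtain
\[ \delta\phi_i(s)\,\delta\phi'_j(s')\ \to\ \delta_{ij}\,\delta(s-s')\,K(s)\,
\delta\bar\X(s)\cdot\delta\bar\X'(s)/d , \]
where
\begin{equation}
K(s)=-2C'(R(s)).
\label{K}
\end{equation}
The same rule results from $\delta\bphi=B\,\delta\bar\X$ with a Gaussian matrix
$B$ that has no symmetry:
\begin{equation}
\langle B_{ij}(s)B_{kl}(s')\rangle=
K(s)\,\delta(s-s')\,\delta_{ik}\delta_{jl}/d .
\label{B}
\end{equation}
Thus, in all orders of perturbation theory, the leading terms of the cumulants
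coincide with those of the linear model
\begin{equation}
\Y(\tau)=\w-\int_0^\infty\!ds\,G(\tau,s)B(s)\Y(s), \qquad
(\w\partial){\bf v}=\int_0^\infty\!ds\,B(s)\Y(s).
\label{linear}
\end{equation}

For the kick one has $\delta\bphi=\w\,\delta(s-T)+B\,\delta\bar\X$ with
$\delta\bar\X=-\int G\,\delta\bphi$. Iteration gives
\[ \delta{\bf v}=\Big\{1-\int B(s)G(s,T)
+\int\!\!\int B(s)G(s,s')B(s')G(s',T)-\dots\Big\}\w . \]
The matrix in braces is the transpose of the solution $M(T)$ of (\ref{linear})
with $B$ replaced by $B^{\top}$. Since $B$ and $B^{\top}$ have the same
distribution, the leading cumulants of $|\delta{\bf v}|^{2}$ and $|\Y(T)|^{2}$
coincide. Everything derived below for $\Delta_n$ therefore holds also for the
exponents $\Delta_n^{G}$ of the Green function.

\section{Pair separation and the correction exponent: All-order results}
\label{sec:Pair}

It remains to find $R$. For $k=1$ all the cycles have length one, and the
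diagrams of the model (\ref{linear}) are ladders. For
$J(s,s')=\langle\Y(s)\cdot\Y(s')\rangle/d$, with $J(s,s)=J(s)$, they give
\begin{equation}
J(s,s')=1+\int_0^\infty\!dt\,G(s,t)G(s',t)K(t)J(t).
\label{ladder}
\end{equation}
On the diagonal this means
\begin{equation}
J'(\tau)=2\tau\int_\tau^\infty\!dt\,K(t)J(t), \qquad J(0)=1 .
\label{Jeq}
\end{equation}
By (\ref{FDR}) and (\ref{K}) the integrand is the total derivative of
$-C(R)/2\nu_0$. We arrive at the closed equation
\begin{equation}
R''=4\tau\,C(R), \qquad R(0)=0, \qquad R'(0)=4\nu_0 .
\label{EF}
\end{equation}

When the cutoffs are removed, $C(\rho)=C_0\rho^{\eps-2}$ with
$C_0=2^{1-\eps}\Gamma(2-\eps)D_0\bar S_d$ for $0<\eps<2$. We introduce the
notation
\begin{equation}
a=\frac{3}{3-\eps}, \qquad b=\frac{\eps}{3-\eps}, \qquad
\kappa=b(2-b)=\frac{3\eps(2-\eps)}{(3-\eps)^{2}} .
\label{abk}
\end{equation}
The substitution $R=R_*\tau^{a}\psi(\ln\tau)$ with $abR_*^{3-\eps}=4C_0$ turns
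(\ref{EF}) into
\begin{equation}
\ddot\psi+(2a-1)\dot\psi+ab\,(\psi-\psi^{\eps-2})=0 .
\label{osc}
\end{equation}
This is a damped motion in a confining potential whose only critical point is
the minimum at $\psi=1$. Since $R$ increases and $C$ decreases, (\ref{EF})
implies $R\ge\frac23\tau^{3}C(R)$, which keeps $\psi$ away from zero. Hence
$\psi\to1$, and for $\tau\gg1$
\begin{equation}
J(\tau)\simeq J_*\tau^{b}, \qquad K(\tau)\simeq\kappa/2\tau^{3},
\label{scal}
\end{equation}
with corrections that decay as powers of $\tau$.

Linearization of (\ref{EF}) gives $\delta R\propto\tau^{c}$ with
$c(c-1)=-\kappa$. The leading relative correction to scaling has the form
$\tau^{-\omega/z}$, so that $\omega=z(a-c)$ with the root $c$ that tends to
unity for $\eps\to0$:
\begin{eqnarray}
\omega&=&1+\frac{\eps}{3}-\frac13\sqrt{9-30\eps+13\eps^{2}} \nonumber \\
&=&2\eps+\frac23\eps^{2}+\frac{10}{9}\eps^{3}+\frac{56}{27}\eps^{4}
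+\frac{340}{81}\eps^{5}+\frac{2186}{243}\eps^{6}+\dots
\label{omega}
\end{eqnarray}
The first five coefficients are those found by direct evaluation of the
diagrams \cite{Three,Four,Five}. This is a stringent test of the rule
(\ref{rule}). The forms conjectured in \cite{Three} and \cite{Five} deviate
from (\ref{omega}) in the orders $\eps^{4}$ and $\eps^{6}$, respectively; the
latter gives $2168/243$. At $\eps=(15-6\sqrt3)/13\approx0.35$ the exponent
becomes complex, but its real part stays positive. The corrections to
(\ref{scal}) start to oscillate there, while the scaling regime persists.

\section{Calculation of the anomalous exponents in order $1/d$}
\label{sec:First}

For $k=2$ a tree $\Gamma$ contains exactly one cycle of length two. It is
joined to each observable by a chain of cycles of length one. For the
observable $q(T)=\Y^{2}(T)/d$, the sum $\lambda_T(s)$ of the chains that start
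at the time $s$ obeys
\[ \lambda_T(s)=\delta(s-T)+K(s)\int_0^\infty\!dt\,G^{2}(s,t)\lambda_T(t). \]
The integral $g(s)$ on the right satisfies
$(g'/s)'+2Kg=-2\delta(s-T)$, with $g(0)=0$ and $g'/s\to0$ at infinity. By
(\ref{Jeq}), $J$ solves the homogeneous equation with the second of these
conditions. The solution with the first one is $J(s)\int_0^s t\,dt/J^{2}(t)$.
Hence
\begin{equation}
\lambda_T(s)=\delta(s-T)+2K(s)J(s)J(T)\int_0^{\min(s,T)}\frac{t\,dt}{J^{2}(t)} .
\label{lambda}
\end{equation}
The cycle of length two can be closed in two ways, and each of its Wick pairs
gives a factor (\ref{ladder}). The observable $\w\cdot\Y(T)/d$ has no chain,
and $\langle\w\cdot\Y(s)\rangle=d$. Denoting cumulants by the subscript $c$, we
obtain
\begin{eqnarray}
\langle q^{2}(T)\rangle_c=\frac2d\int\!\!\int ds\,ds'\,
\lambda_T(s)\lambda_T(s')J^{2}(s,s'), \label{var} \\
\langle q(T)\;\w\cdot\Y(T)/d\rangle_c=\frac2d\int ds\,\lambda_T(s)J(T,s).
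\label{cov}
\end{eqnarray}

From now on $0<\eps<3/2$, that is, $0<b<1$. We put
\[ \gamma_0=1-b=\sqrt{1-\kappa}=\frac{3-2\eps}{3-\eps} . \]
In the scaling range, (\ref{scal}), (\ref{ladder}) and (\ref{lambda}) give
\begin{eqnarray}
J(s,s')\simeq\frac{J_*}{2\gamma_0}\Big\{(2-b)s^{b}-b\,s\,s'^{\,b-1}\Big\}
\qquad (s\le s'), \nonumber \\
\lambda_T(s)\simeq\frac{\kappa}{2\gamma_0 s}\Big(\frac Ts\Big)^{b}
\quad (s<T), \qquad
\lambda_T(s)\simeq\frac{\kappa}{2\gamma_0 s}\Big(\frac Ts\Big)^{2-b}
\quad (s>T). \nonumber
\end{eqnarray}
The integrals (\ref{var}) and (\ref{cov}) converge at small times for
$\eps>0$ and at large times for $b<1$, which justifies the removal of the
cutoffs. The range $1\ll s,s'\ll T$ produces a logarithm. Divided by $J^{2}(T)$
and $J(T)$, respectively, the two cumulants become $(2\alpha/d)\ln T$ and
$(\alpha'/d)\ln T$, up to bounded terms. Here
\begin{eqnarray}
\alpha=\frac{\kappa^{2}}{8\gamma_0^{4}}\int_0^1\frac{du}{u^{1+b}}
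\Big\{(2-b)u^{b}-bu\Big\}^{2}=\frac{\kappa(4+\kappa)}{4(1-\kappa)},
\label{alpha} \\
\alpha'=\frac{\kappa(2-b)}{2(1-\kappa)} .
\label{alphap}
\end{eqnarray}
The integral in (\ref{alpha}) equals
$(2-b)^{2}/b-2\kappa+b^{2}/(2-b)=2(1-\kappa)(4+\kappa)/\kappa$.

The left-hand side of (\ref{ratio}) is $\langle\xi^{l}\chi^{p}\rangle$, where
the variables $\xi={\bf e}\cdot M^{\top}\h/{\bf e}\cdot\h$ and
$\chi=|M^{\top}\h|^{2}/J$ have unit means. Averaging over a common rotation of
${\bf e}$ and $\h$ shows that their third and higher cumulants are $O(d^{-2})$,
so that
\begin{equation}
\fl \langle\xi^{l}\chi^{p}\rangle=1+\frac{p(p-1)}{2}\langle\chi^{2}\rangle_c
+pl\,\langle\xi\chi\rangle_c+\frac{l(l-1)}{2}\langle\xi^{2}\rangle_c+O(d^{-2}).
\label{expand}
\end{equation}
The first cumulant is given by (\ref{var}). In the second one ${\bf e}$ can be
replaced by $\h$ owing to isotropy, and then $M^{\top}$ by $M$, because
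${\rm tr}\,MMM^{\top}={\rm tr}\,MM^{\top}M$. It is thus given by (\ref{cov}).
For the third one we write
\[ \langle M_{ai}M_{bj}\rangle_c=c_1\delta_{ab}\delta_{ij}
+c_2\delta_{ai}\delta_{bj}+c_3\delta_{aj}\delta_{bi}, \]
so that $\langle\xi^{2}\rangle_c=c_2+c_3$ for ${\bf e}^{2}=0$. We have
$c_1=O(1/d)$, and the two traces without transposition are $O(1)$ by
section~\ref{sec:Diag}. This gives $c_{2,3}=O(d^{-2})$.

Comparison of (\ref{expand}) with (\ref{ratio}) yields
$\Delta_{nl}=l\eps/3-z\{p(p-1)\alpha+pl\alpha'\}/d$, or
\begin{equation}
\fl \Delta_{nl}=\frac{l\eps}{3}-\frac{\eps(2-\eps)}{d\,(3-2\eps)^{2}}
\left\{p(p-1)\,\frac{36-18\eps+\eps^{2}}{2(3-\eps)}+3pl\,(2-\eps)\right\}
+O(d^{-2}).
\label{Dnl}
\end{equation}
In particular, for the scalar and for the Green function alike,
\begin{equation}
\Delta_n,\ \Delta_n^{G}=-\frac{n(n-2)}{8d}\,
\frac{\eps(2-\eps)(36-18\eps+\eps^{2})}{(3-\eps)(3-2\eps)^{2}}+O(d^{-2}).
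\label{Dn}
\end{equation}
These expressions include all orders in $\eps$. The expansion of (\ref{Dnl})
begins as
\[ \Delta_{nl}=\frac{l\eps}{3}-\frac{n-l}{d}\left\{\frac{n+l-2}{3}\,\eps
+\frac{2(n-2)}{9}\,\eps^{2}+\dots\right\}. \]
Its linear term is the large-$d$ limit of the one-loop result \cite{AAHK}
\[ \Delta_{nl}=\frac{\eps}{3(d+2)}\left\{-n(n-2)
+\frac{(d+1)\,l\,(l+d-2)}{d-1}\right\}+O(\eps^{2}). \]

The branch point of $\omega$ leaves no trace in (\ref{Dnl}). The nearest
singularity is the double pole at $\eps=3/2$, where the integral (\ref{var})
ceases to converge at large times. This is the radius of convergence of the
$\eps$ expansion of the exponents in order $1/d$.

Let us finally consider the dissipation rate
${\cal E}=\nu_0(\partial_iv_j\partial_iv_j+\partial_iv_j\partial_jv_i)$, with
the cutoffs in place. Its mean is of order $d$. The second term in it has zero
mean and is $O(1)$. The first term is the average of
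$\nu_0|(\w\partial){\bf v}|^{2}$ over $\w$, so that in its cumulants every
observable has its own independent vector $\w$. The leading diagrams for the
variance would contain a cycle of length two, whose Wick pairs join the two
observables. In the model (\ref{linear}), a pair of matrices $B$ that joins the
observables is followed by another such pair, until the two vectors $\w$ are
reached. These cannot be paired, so there are no such diagrams. The variance of
${\cal E}/d$ is therefore $O(d^{-2})$, as are the higher cumulants by
(\ref{count}). Thus
\begin{equation}
\langle{\cal E}^{n}\rangle=\langle{\cal E}\rangle^{n}\,\{1+O(d^{-2})\}
\label{diss}
\end{equation}
in all orders of perturbation theory. By the Schwarz inequality, the connected
correlator of ${\cal E}$ at two points is equally small. The $O(1/d)$
intermittency correction contemplated in \cite{Three} is absent from these
quantities.

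\section{Higher orders in $1/d$: Summation of the leading powers of $n$}
\label{sec:All}

Since the $k$-th cumulant of $q(T)$ is $O(d^{1-k})$, the coefficient of
$d^{-j}$ in $\ln\langle q^{n/2}(T)\rangle$ is a polynomial in $n$ of degree at
most $j+1$. Its highest term is determined by the leading cumulants, that is,
by the model (\ref{linear}). These terms form $d$ times a power series in
\[ y=n/d , \]
which we now calculate.

By (\ref{B}), the product $B(s)\Y(s)$ acts in the leading diagrams as a white
noise of intensity $K(s)q(s)$, where $q(s)=\Y^{2}(s)/d$. For a given $q$, the
components of $\Y$ are thus independent Gaussian processes with the covariance
\[ {\cal C}(s,s')=1+\int_0^\infty\!dt\,G(s,t)G(s',t)K(t)q(t). \]
We impose the definition of $q$ by a multiplier $\lambda(s)$ and integrate over
$\Y$. Then $(2/d)\ln\langle q^{n/2}(T)\rangle$ is the stationary value of the
functional
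\begin{equation}
S=-{\rm Tr}\ln(1-\lambda\,{\cal C})-\int_0^\infty\!ds\,\lambda(s)q(s)
+y\ln q(T).
\label{S}
\end{equation}
In terms of section~\ref{sec:Diag}, the $j$-th term of the logarithm is a cycle
of length $j$, the second term of $S$ supplies the edges, and the stationary
value sums the trees $\Gamma$. The stationarity equations are
\begin{eqnarray}
q(s)=\big[{\cal C}(1-\lambda\,{\cal C})^{-1}\big](s,s), \nonumber \\
\lambda(s)=y\,\delta(s-T)/q(T)
+K(s)\big[G\lambda(1-{\cal C}\lambda)^{-1}G\big](s,s),
\label{stat}
\end{eqnarray}
and on their solution
\begin{equation}
dS/dy=\ln q(T).
\label{dS}
\end{equation}

In the range $1\ll s\ll T$, where $K=\kappa/2s^{3}$ and the constant in
${\cal C}$ is negligible, we look for a solution
\begin{equation}
q=q_0s^{1-\gamma}, \qquad \lambda=\lambda_0s^{\gamma-2}, \qquad
\sigma\equiv\kappa q_0\lambda_0/2 .
\label{ansatz}
\end{equation}
The operator under the trace is then similar to ${\cal K}{\cal K}^{\top}$ with
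${\cal K}=\lambda^{1/2}G\,(Kq)^{1/2}$. In the variable $\ln s$ the kernel of
${\cal K}$ is $\sqrt\sigma\,(s/t)^{A_+}$ for $s<t$ and
$\sqrt\sigma\,(t/s)^{A_-}$ for $s>t$, where $A_\pm=(1\pm\gamma)/2$. It is
diagonalized by the Fourier transformation, and the first two terms of
(\ref{S}) give, per unit of $\ln s$,
\[ {\cal L}=-\int_{-\infty}^{\infty}\frac{d\Omega}{2\pi}\,
\ln\left\{1-\frac{\sigma}{(\Omega^{2}+A_+^{2})(\Omega^{2}+A_-^{2})}\right\}
-\frac{2\sigma}{\kappa} . \]
Let us write
$(\Omega^{2}+A_+^{2})(\Omega^{2}+A_-^{2})-\sigma=
(\Omega^{2}+r_1^{2})(\Omega^{2}+r_2^{2})$ and put $\eta=r_1+r_2$. The integral
equals $\eta-1$. Comparing the coefficients of the two polynomials gives
$\sigma=(1-\eta^{2})(\eta^{2}-\gamma^{2})/4$. Thus
\begin{equation}
{\cal L}=1-\eta-\frac{(1-\eta^{2})(\eta^{2}-\gamma^{2})}{2\kappa} .
\label{L}
\end{equation}
For the functions (\ref{ansatz}), both equations (\ref{stat}) reduce to
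$\partial{\cal L}/\partial\sigma=0$, or equivalently
$\partial{\cal L}/\partial\eta=0$.

A second relation follows from the variation $q\to{\rm e}^{\vartheta}q$,
$\lambda\to{\rm e}^{-\vartheta}\lambda$. We take $\vartheta=0$ for $s<s_1$,
$\vartheta=\delta\ln(s/s_1)$ for $s_1<s<s_2$, and $\vartheta$ constant for
$s>s_2$, with $1\ll s_1\ll s_2\ll T$. The second term of (\ref{S}) is invariant.
The first one depends only on the differences of $\vartheta$, and the kernel
${\cal K}$ decays exponentially in $\ln(s/t)$. It therefore changes only through
the shift $\gamma\to\gamma-\delta$ between $s_1$ and $s_2$, up to end
contributions. The variation of $S$ is
$\delta\,(y-\partial{\cal L}/\partial\gamma)\ln(s_2/s_1)+O(\delta)$, and it must
vanish. Hence $y=\partial{\cal L}/\partial\gamma$. Explicitly, the two relations
are
\begin{equation}
\gamma^{2}=2\eta^{2}-1-\frac{\kappa}{\eta}, \qquad
y=\frac{\gamma\,(1-\eta^{2})}{\kappa},
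\label{curve}
\end{equation}
where the branch is fixed by $\eta=1$, $\gamma=\gamma_0$ at $y=0$.

Let us verify that nothing is lost by the ansatz (\ref{ansatz}). The expansion
of (\ref{stat}) in $y$ begins with $q=J$ and $\lambda=y\lambda_T/J(T)$. In each
further order, first $\lambda$ and then $q$ is found by inverting the ladder
operator of section~\ref{sec:First}, with a source built of the terms already
known. In the scaling range the homogeneous solutions for $q$ and for
$\lambda/K$ are $s^{b}$ and $s^{2-b}$, and their exponents differ by
$2\gamma_0>0$. By induction with the kernel (\ref{lambda}), every order of $q$
is $s^{b}$ times a polynomial in $\ln s$, and every order of $\lambda$ is
$s^{-1-b}$ times such a polynomial. The relative remainders decay as powers of
$1/s$ or $s/T$. The polynomial parts satisfy the scale-invariant equations,
which determine them up to two constants per order. These constants are the
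coefficients of $q_0$ and $\lambda_0$, so (\ref{ansatz}) is the general form.

The matching at $s\sim1$ involves $T$ only through the decaying remainders, and
the matching at $s\sim T$ is scale invariant. Therefore
$\ln q(T)=(1-\gamma)\ln T+O(1)$ in each order in $y$. Now (\ref{dS}) gives
$S=\{by+H(y)\}\ln T+O(1)$, where $H'=\gamma_0-\gamma$ and $H(0)=0$. No
integration is needed, since $by+H$ is the stationary value of
${\cal L}+y(1-\gamma)$ with respect to $\eta$ and $\gamma$:
\begin{equation}
H(y)=y\,(\gamma_0-\gamma)-\frac{(1-\eta)^{2}}{2\eta}
-\frac{(1-\eta^{2})^{2}}{2\kappa} .
\label{H}
\end{equation}
The term $by$ cancels in the ratios (\ref{ratio}) and (\ref{ratioG}), and we
obtain
\begin{equation}
\Delta_n,\ \Delta_n^{G}\simeq-\Big(1-\frac{\eps}{3}\Big)\,d\,H(n/d).
\label{Dall}
\end{equation}
The precise meaning of (\ref{Dall}) is that its Taylor expansion gives the
coefficient of $n^{j+1}/d^{j}$ for every $j\ge1$, exactly in $\eps$. The first
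terms are
\begin{equation}
H(y)=\frac{\kappa(4+\kappa)}{8\gamma_0^{2}}\,y^{2}
+\frac{\kappa^{2}(16+10\kappa-\kappa^{2})}{32\gamma_0^{5}}\,y^{3}+\dots
\label{Hexp}
\end{equation}

This result admits two checks. The first term of (\ref{Hexp}) equals
$\alpha y^{2}/2$, with $\alpha$ found in (\ref{alpha}) by a different
calculation. The second check involves all the terms at once. The average of
$|M\h|^{-d}$ over the directions of $\h$ is $1/|\det M|$, and $\ln\det M$ is a
series of traces without transposition, which are $O(1)$ and not $O(d)$. One
thus expects $by+H=0$ at $y=-1$. Indeed, (\ref{curve}) is solved there by
$\gamma=\eta$ with $\eta^{3}-\eta=\kappa$, and (\ref{H}) gives $H(-1)=b$ for all
$\eps$.

For $\kappa\to0$ only the quadratic term of $H$ survives in the leading order,
as in the parabola of the Kraichnan model \cite{BL}. The higher terms become
important as $\eps\to3/2$. In that limit $\gamma_0\to0$, and (\ref{curve})
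reduces to
\[ y\simeq\frac25\,\gamma\,(\gamma_0^{2}-\gamma^{2}). \]
Hence the coefficient of $n^{j+1}/d^{j}$ has a pole of order $3j-1$ at
$\eps=3/2$, and $H$ has a branch point at $y\simeq4\gamma_0^{3}/15\sqrt3$. Near
the threshold these terms are governed by the parameter
$n/[d\,(3-2\eps)^{3}]$, so that the $1/d$ expansion is not uniform in $\eps$.

\section{Conclusion} \label{sec:Con}

We have summed the leading large-$d$ diagrams for all the cumulants of the
Green function of the stochastic NS equation and of the gradient of an advected
scalar. The result is the linear random-matrix equation (\ref{linear}), whose
noise intensity is fixed by the ordinary differential equation (\ref{EF}). It
reproduces the five-loop exponent $\omega$ and the known one-loop anomalous
exponents at large $d$.

This made it possible to go beyond $d=\infty$ without expanding in $\eps$. The
anomalous exponents are given in order $1/d$ by (\ref{Dnl}) and (\ref{Dn}), and
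their leading powers of $n$ in all higher orders by
(\ref{curve})--(\ref{Dall}). The linear response of the NS flow is thus
intermittent already in order $1/d$, while by (\ref{diss}) the dissipation rate
is not.

The derivation is a summation of perturbation theory order by order in $1/d$;
the convergence of the $1/d$ expansion is not claimed. Nor do we claim that
(\ref{Dall}) describes the moments at a finite value of $n/d$ all the way to the
branch point, since in the Kraichnan model the parabola is cut off by saturation
\cite{BL}. The exponents are obtained for $0<\eps<3/2$. They cannot be
continued through the pole to $\eps=2$, and their formal vanishing at that value
has no physical meaning.

We have not obtained the $1/d$ corrections to $\omega$ and to the Kolmogorov
constant, or the exponents of the velocity structure functions. The first two
require the graphs $\Gamma$ with one loop, in which the pressure reappears. The
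counting rule (\ref{count}) identifies these graphs in all orders in $\eps$, and
their summation is the natural next step.

\end{document}
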